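\documentclass[pra,amsmath,amssymb,aps]{revtex4}
\newcommand{\cL}{{\cal L}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\etal}{{\em et al.\ }}
\begin{document}

\title{Direct current, negative differential conductivity and the loss of quantum statistical effects in a three-site Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase noise in the middle well of a three-site Bose-Hubbard chain turns self-trapped oscillations into a direct current, and simulations have found this current to depend on the initial quantum state [M.~K. Olsen and J.~F. Corney, Phys.\ Rev.\ A {\bf 94}, 033605 (2016)]. We derive the complete filling dynamics from the master equation in the limit of weak tunnelling $J$ and large atom number $N$. If $J(\ln N)^{20}\to0$, we prove that the populations follow one explicit diffusion, for every initial state and uniformly in time. Fock and coherent states then carry the same direct current. We give this current in closed form and find a sharp threshold for negative differential conductivity, set by the dephasing rate rather than by self-trapping. A restriction on $\ln N$ cannot be avoided: if $J^2\ln N\to\infty$, symmetric coherent states obey a different law, under which an empty well initially fills twice as fast.
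\end{abstract}

\maketitle

\section{Introduction}

Single sites of an optical lattice can be emptied and watched as they refill. In such an experiment Labouvie \etal\cite{NDC} found that the atomic current can fall as the chemical potential difference rises, an effect known as negative differential conductivity (NDC).

Olsen and Corney~\cite{OC} studied a minimal model of this process: three wells in a line, with dephasing in the middle one. Their truncated Wigner simulations showed NDC in the peak of the oscillating current, which they attributed mainly to macroscopic self-trapping. They also found that dephasing produces a direct current, that this current differs for Fock and coherent states, and that the populations eventually become equal.

Further simulations have treated longer chains~\cite{Martinet}, dephasing in every well~\cite{Kordas}, and a second mode in the middle well~\cite{Fischer}. Reference~\cite{Fischer} points out that the existing accounts seem to disagree on whether NDC is a coherent or an incoherent effect. Begg \etal\cite{Begg} simulated the multimode experiment. They found that the filling depends on the phase difference across the depleted site except at weak coupling, and questioned whether the current is a function of the populations at all.

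The closest analytical work is that of Poletti \etal\cite{Poletti}, who used adiabatic elimination to obtain a diffusion equation for a double well with both sites dephased. Liverani and Olla~\cite{LO} proved a related weak coupling limit for classical oscillators, each with its own noise. These arguments do not cover the model of Ref.~\cite{OC}. There the coherence between the outside wells is undamped, it enters the current at leading order, and for equal outside populations it does not oscillate. A symmetric initial state lies exactly on this resonance, and a classical trajectory with equal amplitudes in the outside wells never leaves it.

In this paper we show that the quantum system does leave the resonance, whatever its initial state, provided $\ln N$ is not too large. This gives the filling curve, the current-voltage relation and the NDC threshold of the direct current, with no truncation of the master equation. We also show that the conclusion fails for exponentially large $N$. The form of our diffusion is the natural extension of that in Ref.~\cite{Poletti}. What is new is the proof that it holds with only one dephased well, and the conditions under which the initial state is forgotten or remembered.

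The proof uses perturbed test functions~\cite{PSV} and an entropy production bound in the manner of Guo \etal\cite{GPV}. It also uses the fact that two different shears have no common invariant distribution of directions. This idea goes back to Furstenberg~\cite{Furstenberg} and was connected with Fisher information by Bedrossian \etal\cite{BBP}.

\section{Physical model and equations of motion}
\label{sec:model}

With $\hbar=1$ and $n_j=a_j^\dag a_j$, the Hamiltonian is
\begin{equation}
H=H_0-J(X+X^\dag),\qquad H_0=\chi\sum_{j=1}^3a_j^{\dag2}a_j^2,\qquad X=a_2^\dag(a_1+a_3),
\end{equation}
and the master equation is $\dot\rho=-i[H,\rho]-\Gamma[n_2,[n_2,\rho]]$. Here $\Gamma$ is the rate $\Gamma_2$ in the Liouvillian of Ref.~\cite{OC}; the stochastic equations of that paper correspond to $\Gamma=\Gamma_2/2$. Observables evolve under $\cL=\cL_0+J\cL_1$, where
\begin{equation}
\cL_0O=i[H_0,O]-\Gamma[n_2,[n_2,O]],\qquad \cL_1O=-i[X+X^\dag,O].
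\end{equation}
The map $e^{t\cL}$ fixes the identity and does not increase the operator norm.

We work with $N\ge2$ atoms and write
\begin{equation}
h=1/N,\quad U=2\chi N,\quad \hat x_j=hn_j,\quad \sigma=x_1+x_3,\quad \xi=(x_1-x_3)/2 .
\end{equation}
The frequencies $U>0$ and $\Gamma>0$ are held fixed and of order one, so small $J$ means $J\ll U,\Gamma$. We also use the modes $a_\pm=(a_1\pm a_3)/\sqrt2$, their occupations $n_+$ and $m=a_-^\dag a_-$, and the spin $S_z=(n_1-n_3)/2$, $S_x+iS_y=a_1^\dag a_3$. Note that $m$ commutes with $X$ and $n_2$, and that $H_0$ equals $2\chi S_z^2$ plus a function of $n_2$.

The limiting dynamics takes place on the triangle $x_j\ge0$, $\sum_jx_j=1$, in the slow time $\tau=J^2t$. Its generator is
\begin{equation}
Gf=\sum_{j=1,3}D_j\big[x_jx_2\,\kappa(x_j-x_2)D_jf\big],\qquad
D_j=\partial_{x_2}-\partial_{x_j},\qquad \kappa(y)=\frac{2\Gamma}{\Gamma^2+U^2y^2}.
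\label{G}
\end{equation}

We need two properties of $G$. To obtain them, write $x_j=|z_j|^2$, where $z$ is a unit vector modulo phase, that is, a point of $\mathbb{CP}^2$. Let $R_j$ and $R_j'$ be the rotations of $z$ generated by $a_2^\dag a_j+\hc$ and $ia_2^\dag a_j+\hc$ They satisfy $(R_jx_2)^2+(R_j'x_2)^2=4x_jx_2$ and $R_j^2x_2=R_j'^2x_2=2(x_j-x_2)$. On functions of $x$ this gives
\begin{equation}
G=\tfrac14\sum_{j=1,3}\big(R_j\kappa_jR_j+R_j'\kappa_jR_j'\big),\qquad\kappa_j=\kappa(x_j-x_2).
\end{equation}
This operator is symmetric, has smooth coefficients on a compact manifold, and commutes with phase rotations.

First, it generates a smooth stochastic flow~\cite{Kunita}, and smooth phase-invariant functions of $z$ are smooth functions of $x$~\cite{Whitney}. So if $f$ is smooth, all derivatives of $e^{\tau G}f$ are bounded on bounded intervals of $\tau$. We extend such functions smoothly beyond the triangle when convenient.

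Second, the rotations generate $su(3)$. By H\"ormander's theorem~\cite{Hormander} the semigroup is smoothing, its spectrum is discrete, and only constants are invariant. Hence $e^{\tau G}f$ converges uniformly, as $\tau\to\infty$, to the average $\bar f$ of $f$ over the triangle.

\section{Results}
\label{sec:results}

Fix a smooth real function $f$ and a slow time $T>0$. Below, $C$, $\lesssim$ and $O(\cdot)$ involve constants that depend on $f$, $T$, $\Gamma$ and $U$, locally uniformly in $U$. They never depend on $J$, $N$ or the initial state.

\medskip
\noindent{\bf Theorem 1.} {\em Let $\delta=(J+1/N)^{1/20}$. Then}
\begin{equation}
\sup_{0\le J^2t\le T}\big\|e^{t\cL}f(\hat x)-(e^{J^2tG}f)(\hat x)\big\|\le C(\delta\ln N)^{1/4}.
\label{main}
\end{equation}
{\em If $N\to\infty$ and $J(\ln N)^{20}\to0$, the norm tends to zero uniformly over all $t\ge0$.}
\medskip

Since this is an operator norm, the theorem applies to every initial state. No relation between $\chi$ and $J$ is assumed, so it includes the regime $\chi\ll J\ll\chi N$. The limiting populations depend on the initial state only through the distribution of $\hat x$. Fock and coherent states with the same mean occupations therefore have the same filling curve, which tends to $N/3$. States with a Poissonian total number are covered by treating each $N$ separately, since the relative spread of $N$ vanishes and $e^{\tau G}f$ is continuous in $U$.

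We define the direct current as the initial slope of the limiting curve, $I_2=NJ^2Gx_2$. It is the current averaged over a small interval of $\tau$, which is long compared with the initial oscillations. Take initial occupations $N_1=N_3$ and $N_2$, and put $\mu_1=2\chi N_1$ and $\Delta\mu=2\chi(N_1-N_2)$. Differentiating in Eq.~\eqref{G} gives
\begin{equation}
I_2=\frac{2J^2\Gamma}{\chi}\,\frac{\Delta\mu\,\big[\Gamma^2+(2\mu_1-\Delta\mu)^2\big]}{(\Gamma^2+\Delta\mu^2)^2}.
\label{IV}
\end{equation}
For an empty middle well this reduces to $4J^2N_1\Gamma/(\Gamma^2+\Delta\mu^2)$, which has the Esaki-Tsu form~\cite{ET}. For $N_2>0$ the current is larger than that form would suggest, because the fluctuations of $x$ remain of order one and sample the slope of $\kappa$.

Following Ref.~\cite{OC}, we vary $N_2$ at fixed $N_1$, so that $0<\Delta\mu\le\mu_1$. Then
\begin{equation}
\frac{d\ln I_2}{d\ln\Delta\mu}=1-\frac{2\Delta\mu(2\mu_1-\Delta\mu)}{\Gamma^2+(2\mu_1-\Delta\mu)^2}-\frac{4\Delta\mu^2}{\Gamma^2+\Delta\mu^2}.
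\end{equation}
Both fractions increase with $\Delta\mu$ on this interval. The slope therefore falls strictly, from $1$ to $(\Gamma^2-5\mu_1^2)/(\Gamma^2+\mu_1^2)$. The direct current shows NDC if and only if
\begin{equation}
2\chi N_1>\Gamma/\sqrt5,
\label{threshold}
\end{equation}
and it then has exactly one maximum. Self-trapping is not sufficient. For $J\ll2\chi N_1<\Gamma/\sqrt5$, a depleted well is far beyond the self-trapping threshold $\Delta\mu\approx7.8J$ of Ref.~\cite{OC}, yet the current rises monotonically with $\Delta\mu$.

The peak current of Ref.~\cite{OC} is a different quantity. For in-phase coherent states at fixed $t$, first order in $J$ gives the usual damped Josephson current, $4J\sqrt{N_1N_2}\,e^{-\Gamma t}\sin(\Delta\mu\,t)$. Its amplitude falls as the middle well is emptied, whatever the value of $\Gamma$. Coherent and incoherent NDC can thus coexist, at different orders in $J$.

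Our second result shows that some bound on $\ln N$ is needed in Theorem 1.

\medskip
\noindent{\bf Theorem 2.} {\em Suppose that initially $m=0$, as for equal coherent states in the outside wells, and let $f$ depend only on $x_2$. If $J\to0$ and $J^2\ln N\to\infty$, then uniformly for $0\le J^2t\le T$,}
\begin{equation}
\langle f(\hat x_2)\rangle_t-\langle(e^{J^2tG_s}f)(\hat x_2)\rangle_0\to0,\qquad
G_sf=2\frac{d}{dx}\Big[x(1-x)\,\kappa\Big(\frac{1-3x}{2}\Big)\frac{df}{dx}\Big].
\label{Gs}
\end{equation}

The two properties of $G$ hold also for $G_s$, by the same argument on $\mathbb{CP}^1$. At $x=0$ we have $G_sx=2\kappa(1/2)$, whereas $Gx_2=\kappa(1/2)$ at $(1/2,0,1/2)$. An empty well therefore starts to fill twice as fast, and the limiting curve tends to $N/2$ instead of $N/3$. For coherent states, the weak tunnelling and mean-field limits do not commute.

\section{Direct current tunnelling}
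\label{sec:dc}

We may assume $\delta\le1/2$, since Eq.~\eqref{main} is otherwise trivial. Note that $J,h\le\delta^{20}$, and put $\Lambda=(\ln N)^{1/2}$. For any initial state, define the time average
\begin{equation}
\omega(O)=\frac{J^2}{T}\int_0^{T/J^2}\langle O\rangle_t\,dt .
\end{equation}
Let $\psi=\psi_0(\xi/\delta^2)$, where $0\le\psi_0\le1$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The main estimate is that little time is spent near the resonance $\xi=0$:
\begin{equation}
\omega\big(\hat\sigma^2\psi(\hat x)\big)\lesssim\delta^{1/2}\Lambda .
\label{res}
\end{equation}
We prove it in Sec.~\ref{sec:res}. Here we derive the theorems.

Put $b_j=a_j/\sqrt N$. Consider operators $Mc(\hat x)$, where $M$ is a number-conserving monomial in the $b_j$ and $b_j^\dag$, and $c$ is smooth with bounds uniform in $N$. If $M$ shifts the occupations by the vector $v$, then $c(\hat x)M=Mc(\hat x+hv)$ and
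\begin{equation}
\cL_0(Mc)=Mc\lambda_v,\qquad \lambda_v=iU\big(v\cdot x+h|v|^2/2\big)-\Gamma v_2^2 .
\label{lambda}
\end{equation}
Reordering the factors costs $O(h)$. Consequently $\cL_1(Mc)$ is a sum of operators of the same type, with norm $\lesssim\|c\|_{C^1}$.

Let $v_j$ move one atom from well $j$ to well 2, and define
\begin{equation}
f_1=i\sum_{j=1,3}b_2^\dag b_j\phi_j+\hc,\qquad
\phi_j=-\frac{f(x+hv_j)-f(x)}{h\lambda_{v_j}}=\frac{D_jf}{\Gamma+iU(x_j-x_2)}+O(h).
\end{equation}
Then $\cL_0f=0$ and $\cL_0f_1=-\cL_1f$ exactly. The terms of $\cL_1f_1$ that change $n_2$ do so by two, and so have $|\lambda_v|\ge4\Gamma$. We cancel them with an operator $f_2$, obtained by dividing each by $-\lambda_v$. The remaining terms are
\begin{equation}
\sum_{j,k=1,3}[a_k^\dag a_2,b_2^\dag b_j\phi_j]+\hc
=\Big(\sum_{j,k=1,3}b_k^\dag b_jD_k(x_2\phi_j)-\sum_{j=1,3}x_2\phi_j\Big)+\hc+O(h).
\label{second}
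\end{equation}
Since $x_jD_j(x_2\phi_j)-x_2\phi_j=D_j(x_jx_2\phi_j)$ and $2\,\mathrm{Re}\,\phi_j=\kappa_jD_jf+O(h)$, the diagonal part is $Gf+O(h)$. Thus
\begin{equation}
\cL(f+Jf_1+J^2f_2)=J^2\big[Gf+(b_1^\dag b_3c+\hc)+O(J+h)\big],
\label{expand}
\end{equation}
with $c=D_1(x_2\phi_3)+D_3(x_2\phi_1^*)$. The term $b_1^\dag b_3c$ is the undamped coherence, for which $\lambda_v=iU(2\xi+h)$.

{\em Proof of Theorem 1.} Split $c=c\psi+c(1-\psi)$. On the support of $1-\psi$ we have $|\lambda_v|\gtrsim\delta^2$. The second part is therefore cancelled by $f_3=-b_1^\dag b_3\,c(1-\psi)/\lambda_v+\hc$, with $\|f_3\|\lesssim\delta^{-2}$ and $\|\cL_1f_3\|\lesssim\delta^{-4}$. For the first part, $b_3^\dag b_1b_1^\dag b_3=\hat x_3(\hat x_1+h)$ and the Cauchy-Schwarz inequality give
\begin{equation}
|\langle b_1^\dag b_3c\psi\rangle_t|\lesssim\big(\langle\hat\sigma^2\psi\rangle_t+h\big)^{1/2}.
\end{equation}

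Fix $\tau\le T$, apply this construction to $e^{(\tau-J^2t)G}f$ in place of $f$, and let $F(t)$ be the resulting operator $f+Jf_1+J^2(f_2+f_3)$. The explicit time dependence cancels the term containing $G$, which leaves
\begin{equation}
\Big|\frac{d}{dt}\langle F(t)\rangle_t\Big|\lesssim J^2\Big[\big(\langle\hat\sigma^2\psi\rangle_t+h\big)^{1/2}+J\delta^{-4}+h\Big].
\end{equation}
We integrate up to $t=\tau/J^2$ and use the concavity of the square root and Eq.~\eqref{res}. The corrections at the two endpoints are $O(J)$, so
\begin{equation}
\big|\langle f(\hat x)\rangle_{\tau/J^2}-\langle(e^{\tau G}f)(\hat x)\rangle_0\big|\lesssim(\delta^{1/2}\Lambda)^{1/2}.
\end{equation}
This holds for every initial state, which proves Eq.~\eqref{main}.

Given $\epsilon>0$, now choose $T$ with $\|e^{TG}f-\bar f\|_\infty\le\epsilon$. In the stated limit, $\|e^{T\cL/J^2}f(\hat x)-\bar f\|\le\epsilon+o(1)$. Both semigroups are contractions that fix constants, so both bounds persist at all later times. This proves the last assertion. $\square$

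{\em Proof of Theorem 2.} Only $H_0$ changes $m$, and $\cL m=2\chi(S_zS_y+S_yS_z)$. Moreover,
\begin{equation}
S_y^2+S_z^2=n_+m+(n_++m)/2\le N(m+1/2).
\end{equation}
Hence $d\langle m\rangle/dt\le U(\langle m\rangle+1/2)$, and $h\langle m\rangle_t\le he^{UT/J^2}\to0$.

For $j,k\in\{1,3\}$, the operator $b_k^\dag b_j-\hat\sigma/2$ is a combination of $hS_y$, $hS_z$ and $hm$, each of which has vanishing mean square. Inside expectation values we may therefore replace $b_k^\dag b_j$ by $(1-x_2)/2$ in Eq.~\eqref{second}, and evaluate the coefficients at $\xi=0$, with error $o(1)$. On that line $D_1+D_3=2\,d/dx_2$, so Eq.~\eqref{second} becomes $G_sf$. We now integrate as before, with $G_s$ in place of $G$ and without $f_3$. $\square$

\section{Coherence between the outside wells}
\label{sec:res}

It remains to prove Eq.~\eqref{res}. Dephasing can only produce a limited amount of entropy, and this makes $\omega$ nearly invariant under both the collisions and the tunnelling. We show that no state with these two properties can be concentrated on the resonance.

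\subsection{Entropy production}

If $\rho$ has eigenvalues $p_a$, its von Neumann entropy ${\cal S}$ obeys
\begin{equation}
\frac{d{\cal S}}{dt}=\Gamma\sum_{a,b}|\langle a|n_2|b\rangle|^2(p_a-p_b)(\ln p_a-\ln p_b)
\ge4\Gamma\|[n_2,\sqrt\rho]\|_2^2\ge\Gamma\|[n_2,\rho]\|_1^2 .
\end{equation}
The last step uses $[n_2,\rho]=[n_2,\sqrt\rho]\sqrt\rho+\sqrt\rho[n_2,\sqrt\rho]$. A singular $\rho$ is handled by mixing in a small amount of the maximally mixed state, which is stationary, and taking the limit after integrating in time.

The Hilbert space has dimension $d=(N+1)(N+2)/2$, so ${\cal S}\le\ln d\lesssim\Lambda^2$. The time average of $\|[n_2,\rho]\|_1$ is therefore $O(J\Lambda)$. Let $\Pi O$ be the average of $e^{i\varphi n_2}Oe^{-i\varphi n_2}$ over $|\varphi|\le\pi$. For every operator $O$ we then have
\begin{equation}
|\omega(O-\Pi O)|\lesssim J\Lambda\|O\|,\qquad|\omega(\cL O)|\lesssim J^2\|O\|,
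\end{equation}
where the second bound holds because $\langle\cL O\rangle_t$ is a time derivative. The map $\Pi$ commutes with $\cL_0$, and $\Pi\cL_1\Pi=0$. Inserting $\cL=\cL_0+J\cL_1$ gives
\begin{align}
|\omega(\cL_0O)|&\lesssim J^2\Lambda\big(\|O\|+\|\cL_1O\|\big)&&\text{if }\Pi O=O,\label{inv0}\\
|\omega(\Pi\cL_1O)|&\lesssim J\|O\|+\Lambda\|\cL_0O\|+J\Lambda\|\cL_1O\|&&\text{if }\Pi O=0.\label{inv1}
\end{align}

\subsection{States with a nearly empty or nearly full antisymmetric mode}

Let $K=\delta^{-8}$, let $P$ project onto the states with $m\le K$ or $m\ge N-K$, and put $B=\hat\sigma P$. We show that
\begin{equation}
\omega(B)\lesssim\delta\Lambda .
\label{core}
\end{equation}
The idea is that collisions spread the relative phase of these states. Write $B(t)=e^{iH_0t}Be^{-iH_0t}$, which commutes with $n_2$ and satisfies $dB/dt=\cL_0B(t)$.

We first bound $\cL_1B(t)$. With $\theta=2\chi t=Uht$ and $Y=a_2^\dag(a_1-a_3)$,
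\begin{align}
e^{-i\theta S_z^2}Xe^{i\theta S_z^2}&=e^{-i\theta/4}\big(X\cos\theta S_z+iY\sin\theta S_z\big),\label{Xt}\\
Y\sin\theta S_z&=\cos(\theta/2)\sin(\theta S_z)\,Y+\sin(\theta/2)\cos(\theta S_z)\,X .\label{Ysin}
\end{align}
Each of $S_z$, $Y$ and $Y^\dag$ changes $m$ by one, and has norm $\lesssim(NK)^{1/2}$ on states with $m\le K+1$ or $m\ge N-K-1$. Also $[X,P]=0$ and $\|X\|\lesssim N$. Therefore
\begin{align}
\|[X\cos\theta S_z,P]\|&\le\|X\|\,\theta^2\|S_z^2P\|\lesssim Kt^2,\\
\|[Y\sin\theta S_z,P]\|&\lesssim|\theta|\big(\|S_zYP\|+\|S_zY^\dag P\|+N\big)\lesssim K|t|,
\end{align}
where the second line uses Eq.~\eqref{Ysin}. Together with $\|[X,\hat\sigma]\|\lesssim1$ and Eq.~\eqref{Xt}, this gives $\|\cL_1B(t)\|\lesssim K(1+t^2)$. By Eq.~\eqref{inv0},
\begin{equation}
|\omega(B(t))-\omega(B)|\lesssim J^2\Lambda K|t|(1+t^2).
\label{drift}
\end{equation}

Next we bound the matrix elements of $P$ in the number basis, in a sector with $n_1+n_3=\nu\ge1$. Put $b=1/(2K)$ and $a=1-b$. The operator $(1-1/K)^m$ is the second quantisation of the matrix with diagonal entries $a$ and off-diagonal entries $b$. Hence
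\begin{equation}
\langle n_1,n_3|(1-1/K)^m|n_1,n_3\rangle=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,(a+be^{i\varphi})^{n_1}(a+be^{-i\varphi})^{n_3}\lesssim(K/\nu)^{1/2},
\end{equation}
because $|a+be^{i\varphi}|^2=1-2ab(1-\cos\varphi)$. The projector onto $m\le K$ is at most $4(1-1/K)^m$. The condition $m\ge N-K$ implies $n_+\le K$, which is treated in the same way. Since $P\ge0$, all its matrix elements are $O((K/\nu)^{1/2})$. As $\hat\sigma=h\nu$, those of $B$ are $O((Kh)^{1/2})$.

Choose a rapidly decreasing function $w\ge0$, with unit integral and Fourier transform supported in $[-1,1]$. Set $t_0=\delta^{-10}$ and $\bar B=\int w(s)B(t_0s)\,ds$. This operator connects only states with the same $n_2$ whose values of $2\chi S_z^2$ differ by at most $1/t_0$. Each row thus has $O(1+(N/t_0)^{1/2})$ nonzero entries, and
\begin{equation}
\|\bar B\|\lesssim(Kh)^{1/2}+(K/t_0)^{1/2}\lesssim\delta .
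\end{equation}
Equation~\eqref{drift} gives $|\omega(\bar B)-\omega(B)|\lesssim J^2\Lambda Kt_0^3\le\delta^2\Lambda$. This proves Eq.~\eqref{core}.

\subsection{Phase-space equations}

For the remaining states we use the Husimi representation. Let $|z\rangle$ be the state with all $N$ atoms in the mode $z$, and let $dz$ be the invariant probability measure on $\mathbb{CP}^2$. Define
\begin{equation}
Q(g)=d\int g(z)|z\rangle\langle z|\,dz,\qquad\E(g)=\omega(Q(g)).
\end{equation}
Then $\|Q(g)\|\le\|g\|_\infty$, and $\E$ is a probability measure. If $g$ depends only on the populations of three orthonormal modes, $Q(g)$ is diagonal in their number basis. Its entries are the averages of $g$ over the Dirichlet distribution whose parameters are the occupations plus one.

The evolution in this representation is exactly of second order~\cite{TWK}, as we briefly recall. Let $V_j$ be the vector field $\dot z_j=-iz_j$, so that $i[n_j,Q(g)]=Q(V_jg)$ and $\sum_jV_j=0$. Let $W_j$ be the field of the flow that multiplies $z_j$ by $e^s$ and renormalises $z$. Its divergence is $2-6x_j$. Differentiating $e^{sn_j}|z\rangle\langle z|e^{sn_j}$ at $s=0$ and integrating by parts gives $\{n_j,Q(g)\}=Q([(2N+6)x_j-2-W_j]g)$. It follows that
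\begin{equation}
\cL_0Q(g)=Q\Big(Ag+\Gamma V_2^2g-\frac{Uh}{2}\sum_jW_jV_jg\Big),\qquad\cL_1Q(g)=\sqrt2\,Q(Rg).
\label{husimi}
\end{equation}
Here $A$ is the flow $\dot z_j=-iU'x_jz_j$, with $U'=U(1+3h)$, and $R$ is the flow $\dot z_+=iz_2$, $\dot z_2=iz_+$. The last term in the bracket is $O(h\|g\|_{C^2})$. The map $\Pi$ averages $g$ over the phase of $z_2$.

We introduce the variables
\begin{equation}
u=|z_-|^2,\qquad p=z_-^*z_+=\xi+i\eta,\qquad q=z_-^*z_2,\qquad\varrho^2=|p|^2+|q|^2=u(1-u),
\end{equation}
and $\zeta=\mathrm{Re}\,z_1^*z_3=\sigma/2-u$, so that $\xi^2+\eta^2+\zeta^2=\sigma^2/4$. The two flows act as
\begin{gather}
Rp=iq,\qquad Rq=ip,\qquad R\varrho=0,\\
A\xi=A\sigma=0,\qquad A\eta=2U'\xi\zeta,\qquad A\zeta=-2U'\xi\eta,\qquad A\varrho^2=2U'(1-2u)\xi\eta,\label{Aflow}\\
Aq=iU'\big[(\sigma/2-x_2)q+\xi z_+^*z_2\big].
\end{gather}
Since $|\xi|\le|z_-||z_+|\le\varrho$, we obtain
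\begin{equation}
|A\ln\varrho|\lesssim|\xi\eta|/\varrho^2\le1,\qquad|Ap|\lesssim\varrho,\qquad|Aq|\lesssim|q|.
\label{Abounds}
\end{equation}

Put $r^2=\delta^{-7}h$. If $\varrho<r$, then $u$ or $1-u$ is at most $2r^2$. In the number basis of the modes $+,-,2$, the variable $u$ has a beta distribution with parameters $(m+1,N-m+2)$. The means of $1/u$ and $1/(1-u)$ are $(N+2)/m$ and $(N+2)/(N-m+1)$. For $K<m<N-K$, Markov's inequality therefore bounds the probability of $\varrho<r$ by $Cr^2N/K=C\delta$. For the other values of $m$ we use that the mean of $\sigma$ is $\hat\sigma+O(h)$. With Eq.~\eqref{core} this yields
\begin{equation}
\E(\sigma1_{\varrho<r})\lesssim\delta\Lambda .
\label{E0}
\end{equation}

For $\varrho>0$ we set $\tilde p=p/\varrho=\alpha+i\beta$, $\tilde q=q/\varrho$ and $s=|\tilde q|^2=1-|\tilde p|^2$. We cut off small $\varrho$ with $\vartheta=\vartheta_0(\varrho/r)$, where $0\le\vartheta_0\le1$ is smooth, vanishes below $1/2$ and equals $1$ from $1$ onwards. On the support of $\vartheta$, derivatives of $\tilde p$, $\tilde q$ and $\vartheta$ of order $k\le2$ are $O(r^{-k})$.

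\subsection{The effect of tunnelling}

Tunnelling prevents $\xi$ from remaining small compared with $\varrho$. To see this, take
\begin{equation}
g_1=\vartheta\,\mathrm{Im}(\tilde qF),\qquad F=\frac{4\tilde p^*-\arctan(\alpha/\delta)}{\sqrt{s+\delta}} .
\end{equation}
This function has zero phase average, with $V_2^2g_1=-g_1$ and $|g_1|\lesssim1$. By Eq.~\eqref{Abounds},
\begin{equation}
|A\tilde q|\lesssim|\tilde q|,\qquad|As|\lesssim s,\qquad|A\alpha|\lesssim|\alpha|,\qquad|A\tilde p|+|A\vartheta|\lesssim1 .
\end{equation}
Hence $|Ag_1|\lesssim1$, with no factor of $1/\delta$. We also have $|Rg_1|\lesssim\delta^{-1}$ and $h\|g_1\|_{C^2}\lesssim h\delta^{-2}r^{-2}=\delta^5$. Equations~\eqref{inv1} and \eqref{husimi} now give $|\E(\Pi Rg_1)|\lesssim\Lambda$.

Regarding $F$ as a function of $\tilde p$, $\tilde p^*$ and $s$, the phase average of $R(\tilde qF)$ is $i[\tilde p\,\partial_s(sF)-s\,\partial_{\tilde p^*}F]$. Thus $\Pi Rg_1=\vartheta\Phi$, where
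\begin{equation}
\Phi=\Big[4|\tilde p|^2-\alpha\arctan\frac{\alpha}{\delta}\Big]\frac{s/2+\delta}{(s+\delta)^{3/2}}
+\frac{s}{\sqrt{s+\delta}}\Big[\frac{\delta}{2(\alpha^2+\delta^2)}-4\Big].
\end{equation}
For $s\le1/2$ the first bracket is at least $|\tilde p|(4|\tilde p|-\pi/2)\ge1/2$. For $s\ge1/2$ the whole first term is bounded. It follows that
\begin{equation}
\Phi+C\ge\frac{1}{4\sqrt{s+\delta}}\Big(1+\frac{s}{\delta}1_{|\alpha|\le\delta}\Big)\ge\frac{1_{|\alpha|\le\delta}}{4\sqrt\delta}.
\end{equation}
Multiplying by $\vartheta$ and averaging, we find
\begin{equation}
\E(1_{\varrho\ge r,\,|\alpha|\le\delta})\lesssim\delta^{1/2}\Lambda .
\label{E1}
\end{equation}

\subsection{The effect of collisions}

Collisions exclude the rest of the resonance. Take
\begin{equation}
g_2=\vartheta\psi\,\frac{\zeta\xi\eta}{\Xi}=\vartheta\psi\,\frac{\zeta\alpha\beta}{\alpha^2+\delta^4},\qquad\Xi=\xi^2+\delta^4\varrho^2 .
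\end{equation}
This function is independent of the phase of $z_2$. It obeys $|g_2|\lesssim\delta^{-2}$, $|Rg_2|\lesssim\delta^{-4}$ and $h\|g_2\|_{C^2}\lesssim h\delta^{-6}r^{-2}=\delta$. Equations~\eqref{inv0} and \eqref{husimi} give
\begin{equation}
|\E(Ag_2)|\lesssim\delta+J^2\Lambda\delta^{-4}\lesssim\delta\Lambda .
\label{E2}
\end{equation}
From Eq.~\eqref{Aflow},
\begin{equation}
Ag_2=2U'\vartheta\psi\Big[(\zeta^2-\eta^2)\frac{\xi^2}{\Xi}-(1-2u)\zeta\,\frac{\xi^2}{\Xi}\,\frac{\delta^4\eta^2}{\Xi}\Big]+\psi\,\frac{\zeta\xi\eta}{\Xi}A\vartheta .
\end{equation}
Both $\xi^2/\Xi$ and $\delta^4\eta^2/\Xi$ are at most one, $|A\vartheta|\lesssim|\xi\eta|/\varrho^2$, and $|\zeta|,|\eta|\le\sigma/2$. Therefore $|Ag_2|\lesssim\sigma$ everywhere.

Now suppose that $\varrho\ge r$ and $|\alpha|>\delta$. Then $\vartheta=1$, $A\vartheta=0$ and $\delta^4\varrho^2/\Xi\le\delta^2$, so $\xi^2/\Xi=1+O(\delta^2)$. On the support of $\psi$ we also have $|\eta|\le\varrho\le|\xi|/\delta\le2\delta$, so $\zeta^2-\eta^2=\sigma^2/4+O(\delta^2)$. In this region, then, $Ag_2=U'\sigma^2\psi/2+O(\delta^2)$. On the whole of phase space,
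\begin{equation}
\tfrac12U'\sigma^2\psi\le Ag_2+C\big(\delta^2+\sigma1_{\varrho<r}+1_{\varrho\ge r,\,|\alpha|\le\delta}\big).
\end{equation}
Equations~\eqref{E0}, \eqref{E1} and \eqref{E2} give $\E(\sigma^2\psi)\lesssim\delta^{1/2}\Lambda$.

Finally, the Dirichlet distribution has mean square distance $O(h)$ from $\hat x$, and $\sigma^2\psi$ has gradient $O(\delta^{-2})$. Hence $\|Q(\sigma^2\psi)-\hat\sigma^2\psi(\hat x)\|\lesssim\delta^{-2}h^{1/2}\le\delta^8$. This proves Eq.~\eqref{res}. $\square$

\section{Conclusions}

We have determined the filling dynamics of the centrally dephased three-well Bose-Hubbard model at weak tunnelling and large atom number, starting from the exact master equation. For $J(\ln N)^{20}\to0$, every initial state follows the diffusion \eqref{G} and the populations become equal. In this limit the direct current is a function of the populations alone, given by Eq.~\eqref{IV}, and it shows NDC exactly when Eq.~\eqref{threshold} holds. The dependence on initial quantum statistics found in Ref.~\cite{OC} does not survive on the filling timescale. It does survive for exponentially large $N$, where symmetric coherent states obey Eq.~\eqref{Gs}.

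These results are asymptotic and take $J$ small compared with both $U$ and $\Gamma$. We have not optimised the exponent $20$, and the error bound is not numerically informative at the parameters simulated in Ref.~\cite{OC}, where $\Gamma$ is comparable to $J$. The crossover between the two laws is located only between $J\sim(\ln N)^{-20}$ and $J\sim(\ln N)^{-1/2}$. Its precise position, and the extension to longer chains, remain open.

\end{document}
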